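# Every periodic wind-tree billiard has ergodic directions

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every size of the rectangular obstacles, the ergodic directions of the periodic Ehrenfest wind-tree billiard form a residual set of Hausdorff dimension greater than 1/2. Earlier constructions were confined to the countably many tables that cover a lattice surface. For those tables we raise the lower bound to $\frac12+\frac1{2\sqrt3}>0.788$.

## 1. Introduction

For $0<a,b<1$, remove from the plane the rectangles $[-\frac a2,\frac a2]\times[-\frac b2,\frac b2]+\mathbb Z^2$. The billiard trajectories with velocities $(\pm\theta,\pm1)$ form an invariant surface of infinite area. Let $\mathrm{Erg}(a,b)$ be the set of $\theta\in\mathbb R$ for which the flow on this surface is ergodic.

The surface covers a genus two translation surface $X(a,b)$. Call $(a,b)$ a *lattice parameter* if the Veech group of $X(a,b)$ is a lattice. These parameters form a countable set containing the rational pairs [Mc1].

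**Previous results.**

- $\mathrm{Erg}(a,b)$ has measure zero (Frączek–Ulcigrai [FU1]; see also [FH]).
- For a class of rational parameters, it is dense and has Hausdorff dimension greater than $1/2$ (Hooper [Ho, Corollary G.6]).
- For every lattice parameter, it contains a dense $G_\delta$ (Pardo [Pa, Theorem 6], using Hubert–Weiss [HW]).
- For a different, $\mathbb Z$-periodic billiard, a strip with barriers, Frączek and Ulcigrai [FU2] obtained dimension greater than $1/2$ for rational parameters and uncountability for irrational ones.

The constructions of Hooper and Pardo use hyperbolic affine automorphisms, and $X(a,b)$ has none unless it is a lattice surface. To my knowledge, it was open whether every table has even one ergodic direction.

**Theorem A.** *There is an absolute constant $s_0>1/2$ such that, for every $(a,b)\in(0,1)^2$, the set $\mathrm{Erg}(a,b)$ contains a dense $G_\delta$ and has Hausdorff dimension at least $s_0$ in every interval. The same holds for the intersection of countably many sets $\mathrm{Erg}(a,b)$.*

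In particular, every periodic wind-tree table has dense trajectories.

**Theorem B.** *For every lattice parameter, $\mathrm{Erg}(a,b)$ has Hausdorff dimension at least $\frac12+\frac1{2\sqrt3}$ in every interval.*

The constant $s_0$ comes from compactness and is not explicit. I do not determine the exact dimensions.

**Method.** The starting point is the construction of long hitting times by Kim, Marchese and Marmi [KMM]. They steer the renormalization of a square-tiled surface, by connecting words of bounded length, to a cylinder that traps orbits. Long twists between the connections supply Hausdorff dimension.

We steer to cylinders whose trapped orbits are displaced by a fixed vector. There are two new difficulties: a general table has no finite $\mathrm{SL}_2(\mathbb Z)$-orbit, and the displacement is governed by an infinite monodromy group. We replace the finite orbit by a compact family of L-shaped decompositions and track the monodromy in the Farey tree. The splitting configuration of [KMM], a cylinder with the same saddle connection on both sides, is used in the key Proposition 6.3.

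Re-splitting slit tori is in the spirit of [Ch, Mc2]. The rank two monodromy comes from [DHL], and the use of symmetric cylinders to cancel displacement from [AH].

## 2. Setting and quoted results

### 2.1. Classes and the period map

Let $\mathcal M$ be the space of area one surfaces $Y\in\mathcal H(2)$ whose five regular Weierstrass points are labelled $o,p,q_1,q_2,q_3$. The hyperelliptic quotient $Q$ of $Y$ is a sphere carrying a quadratic differential with a simple zero $z$ and five simple poles.

Call $p,q_1,q_2,q_3$ the *marked points*. A *class* is an isotopy class of essential simple closed curves in $Q$ minus the marked points. Thus $z$ and $o$ are forgotten.

Markings of this four-pointed sphere define a cover $\widetilde{\mathcal M}\to\mathcal M$. Its deck group $\Gamma$ is the level two subgroup of $\mathrm{PSL}_2(\mathbb Z)$. For $Y\in\widetilde{\mathcal M}$, classes are identified with $\mathbb Q\cup\{\infty\}$, and the four-pointed sphere defines a point $\tau(Y)$ of its Teichmüller space $\mathbb H$.

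For a class $\beta$, let $\tau_\beta$ be $\tau$ followed by a fixed element of $\mathrm{PSL}_2(\mathbb Z)$ sending $\beta$ to $\infty$. Then $\operatorname{Im}\tau_\beta$ is twice the largest modulus of an annulus of class $\beta$.

Let $\mathbb T$ be the tree whose vertices are the Farey triangles. The triangles with vertex $\beta$ form a line in $\mathbb T$, the *fan* of $\beta$.

For $\zeta=\theta+i\rho\in\mathbb H$ put
$$Y_\zeta=\rho^{-1/2}\begin{pmatrix}1&\theta\\0&\rho\end{pmatrix}Y,\qquad\text{so that}\qquad (Y_\zeta)_{\zeta'}=Y_{\theta+\rho\zeta'}.$$
The map $\tau(\zeta):=\tau(Y_\zeta)$ is holomorphic. The hyperbolic norm of its derivative is $\kappa(Y_\zeta)$, for a continuous function $\kappa:\mathcal M\to[0,1]$.

The *slope* of a vector $c=(c_x,c_y)$ is $\theta_c=-c_x/c_y$. On $Y_\zeta$ it becomes $(\theta_c-\theta)/\rho$.

The *shadow* of $\zeta$ is the interval $[\theta-2\rho,\theta+2\rho]$. We say that $\zeta'$ *follows* $\zeta$ if its shadow lies in that of $\zeta$ and $\rho'\le\rho/2$. An *$(s,L)$-branching* of $\zeta$ is a finite set of followers $\zeta_j$ with disjoint shadows such that
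$$\rho_j\ge\rho/L,\qquad \sum_j\rho_j^s\ge2\rho^s .$$

### 2.2. Quoted results

**(Q1)** [EMM, Theorem 2.10, with marked points]. The $\mathrm{SL}_2(\mathbb R)$-orbit closure of $Y\in\mathcal M$ is the support of an ergodic invariant probability measure $\nu$. For every bounded continuous $f$ and every bounded interval $I$,
$$\frac1{T|I|}\int_0^T\!\!\int_I f(Y_{\theta+ie^{-t}})\,d\theta\,dt\longrightarrow\int f\,d\nu .$$

Consequently, if an open set $O$ meets the orbit, then for almost every $\theta$ we have $Y_{\theta+i\rho}\in O$ for arbitrarily small $\rho$. Indeed, such $\theta$ have relative measure at least $\nu(O)>0$ in every interval.

**(Q2)** For every such measure, $\int\kappa^2\,d\nu=2/3$.

By the Kontsevich–Forni formula [Fo, EKZ], this integral is the nonnegative Lyapunov exponent of $H^1(E)$, where $E\to Q$ is the double cover branched at the marked points. This is the wind-tree exponent $2/3$ of [DHL]. Explicitly, the normalization of $Y\times_QE$ lies in $\mathcal H^{\rm hyp}(2,2)$ and has cohomology $H^1(Y)\oplus H^1(E)$. The sums of nonnegative exponents in $\mathcal H^{\rm hyp}(2,2)$ and $\mathcal H(2)$ are always $2$ and $4/3$ [EKZ, AMY].

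**(Q3)** A surface in $\mathcal H(2)$ whose Veech group contains a hyperbolic element is a lattice surface [Mc1, Mc2]. Hence a non-lattice surface has at most one *parabolic* direction, that is, a direction decomposing it into cylinders with commensurable moduli.

Surfaces whose periods lie in a lattice are lattice surfaces. On an area one lattice surface, areas of cylinders are algebraic numbers [GJ, KS].

**(Q4)** [Fa]. For $0<s\le1$, Falconer's class $\mathcal G^s$ of $G_\delta$ subsets of $\mathbb R$ is closed under countable intersections. Its members have dimension at least $s$ in every interval. A $G_\delta$ set $F$ belongs to $\mathcal G^s$ if, for some $c>0$, its Hausdorff content satisfies $\mathcal H^s_\infty(F\cap I)\ge c|I|^s$ for all bounded intervals $I$.

### 2.3. Cylinders in $\mathcal H(2)$

We use the following standard geometry; see [Mc2] and the appendix of [KMM]. The *core* of a cylinder is the holonomy vector of its closed geodesics.

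**(C1)** The central geodesic of a cylinder contains two Weierstrass points. Conversely, a straight segment in $Q$ between two distinct poles, with no singularity in its interior, lifts to such a geodesic. Call the cylinder *essential* if both points are marked. Its other closed geodesics then project to curves of one class, the class of the cylinder.

**(C2)** A cylinder $C$ is *simple* if each boundary component is one saddle connection. Let $c$ be its core. Its complement is a torus $\mathbb R^2/\Lambda$ slit along $[-c/2,c/2]$, and we call $\Lambda$ the lattice of $C$. The three nonzero points of order two are the remaining regular Weierstrass points.

A primitive $v\in\Lambda$ with $|v\wedge c|<\operatorname{covol}\Lambda$ is the core of a cylinder $C_v$ in the slit torus, of area $\operatorname{covol}\Lambda-|v\wedge c|$.

Suppose also that $v\wedge c\ne0$. Then $C_v$ is simple, and the rest of the torus is a parallelogram spanned by $v$ and $c$, centred at $v/2$. Let $d$ be a saddle connection crossing $C$, oriented so that $(v\wedge c)(d\wedge c)>0$. The lattice of $C_v$ is
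$$\mathbb Zc+\mathbb Z(v+d),$$
and in the corresponding torus the midpoint of $d$ is $(v+d)/2$.

**(C3)** If $C$ is not simple, its direction is completely periodic. Either $C$ fills the surface and three saddle connections lie on both of its sides, or there is one such saddle connection and one other cylinder, which is simple.

The midpoint of such a saddle connection $\gamma$ is a Weierstrass point. The parallelograms in $C$ joining the two copies of $\gamma$, one for each integer twist, close up to simple cylinders. Their cores $c'$ satisfy $|c\wedge c'|=\operatorname{area}C$.

If $C$ is essential and the midpoint of $\gamma$ is marked, these cylinders are essential. Successive ones differ by a half twist in $Q$, so their classes run through all Farey neighbours of the class of $C$.

## 3. Reduction to trapping

The table is invariant under the group $D_\infty\times D_\infty$ generated by the reflections in the lines $x=0$, $x=\frac12$, $y=0$, $y=\frac12$. The quotient is an L-shaped polygon, and $X=X(a,b)$ is its unfolding, rescaled to area one.

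The sphere $Q$ is the double of the polygon. Its zero is $(\frac a2,\frac b2)$ and its poles are
$$p_1=(0,\tfrac b2),\quad p_2=(\tfrac a2,0),\quad q_1=(\tfrac12,0),\quad q_2=(\tfrac12,\tfrac12),\quad q_3=(0,\tfrac12).$$
The unfolding $X_\infty$ of the table is a connected unramified cover of $X$, and $X_\infty/\mathbb Z^2$ is compact. For $k\in\{1,2\}$, *labelling $k$* of $X$ is given by $p=p_k$ and $o=p_{3-k}$.

A loop in $Q$ has a monodromy in $D_\infty\times D_\infty$. It is the product of the reflections in the sides crossed, with obstacle sides contributing the identity. The $k$-th component is trivial around $z$ and $p_{3-k}$, and is a reflection around each of the other four poles. It therefore factors through a surjection
$$\mathbb Z^2\rtimes\{\pm1\}\longrightarrow \mathbb Z\rtimes\{\pm1\}$$
from the orbifold group of the four-pointed sphere. This restricts to a nonzero homomorphism $\mathbb Z^2\to\mathbb Z$. Classes correspond to primitive vectors up to sign. So a class $\beta$ gives a translation $\pm n(\beta)$, and $n(\beta)=0$ for exactly one class $\beta_0$.

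In labelling $k$, let $C$ be an essential cylinder of class $\beta$ containing $p$. The other component of its monodromy ignores $p$, so it is a reflection. After two turns around $C$, a billiard trajectory is therefore translated by exactly $\pm2n(\beta)e_k$, where $e_1,e_2$ is the standard basis of $\mathbb Z^2$.

A *trap family* is a set of essential cylinders containing $p$, with areas bounded below and with classes in a finite set not containing $\beta_0$. The *window* of a non-horizontal cylinder with core $c$ is
$$\Big\{\theta:\ |\theta-\theta_c|<\frac{\operatorname{area}C}{8c_y^2}\Big\}.$$
Let $U_n$ be the union of the windows of the traps with $|c_y|>n$. We call $\theta$ *trapped* if $\theta\in\bigcap_nU_n$.

The next lemma is a version of the criterion of [HW].

**Lemma 3.1.** *Suppose that $X_{\theta+i\rho}$ returns to a compact set for arbitrarily small $\rho$, and that $\theta$ is trapped by some trap family in each labelling. Then $\theta\in\mathrm{Erg}(a,b)$.*

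*Proof.* The recurrence hypothesis passes to finite unramified covers. By Masur's criterion [Ma], the flow with velocity $(-\theta,1)$ is ergodic on every connected such cover of $X$. Let $F$ be a bounded invariant function on $X_\infty$.

Fix $k$. Choose traps $C_n$ of a single class $\beta$, with $c_y\to+\infty$, whose windows contain $\theta$. Let $E_n\subset X_\infty/\mathbb Z^2$ be the union of the middle halves of those lifts of $C_n$ on which two turns give the translation $g=\pm2n(\beta)e_k$. Choose the sign and a subsequence so that the areas of the $E_n$ are bounded below.

A point $x$ over $E_n$ stays in the lifted cylinder for time $2c_y$. It then reaches $gx$, up to a horizontal error of less than $1/(4c_y)$. Translation is continuous in $L^1_{\rm loc}$, so for every compact $B\subset X_\infty$,
$$\int_B\mathbf 1_{E_n}\,|F-F\circ g|\longrightarrow0 .$$
Flowing for a fixed time changes $E_n$ by a set of area $O(1/c_y)$. Every weak-* limit of $\mathbf 1_{E_n}$ is thus invariant, and so is a positive constant. Hence $F=F\circ g$.

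Using both values of $k$, we see that $F$ descends to a finite cover of $X$. It is therefore constant. ∎

**Proposition 3.2.** *Fix a labelling and a trap family. Suppose that $Z\subset\mathbb H$, $s\in(0,1)$ and $L$ satisfy the following.*

- **(P1)** *Almost every $\theta$ lies in arbitrarily short shadows of points of $Z$.*
- **(P2)** *Every $\zeta\in Z$ lies in a set $Z'\subset Z$ such that $\tau(Z')$ is hyperbolically bounded and every point of $Z'$ has an $(s,L)$-branching in $Z'$.*
- **(P3)** *For every hyperbolically bounded $B\subset\mathbb H$ there is $\varepsilon>0$ with this property. If $\zeta=\theta+i\rho\in Z$ and $\tau(\zeta)\in B$, then the shadow of $\zeta$ contains an interval of length $\varepsilon\rho$ lying in the window of a trap with $|c_y|\ge\varepsilon\rho^{-1/2}$.*

*Then the set of trapped directions belongs to $\mathcal G^s$.*

*Proof.* Fix $n$ and a point $\zeta\in Z$ of height $\rho_0$. Take $Z'$ from (P2), and $\varepsilon$ from (P3) with $B=\tau(Z')$. Choose $m$ such that $2^{-m}\le\varepsilon^s$ and $\varepsilon(2^{-m}\rho_0)^{-1/2}>n$.

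Starting at $\zeta$, branch for $m$ generations. Distribute a unit mass by dividing the mass of each node among its children in proportion to $\rho_j^s$. A node of generation $l$ and height $\rho$ receives at most $2^{-l}(\rho/\rho_0)^s$. Spread the mass of each leaf uniformly over the interval given by (P3). This defines a probability measure $\mu_\zeta$ on $U_n$, carried by the shadow of $\zeta$.

Let $V$ be an interval with $|V|<\rho_0$. Stop each branch at its first node of height at most $|V|$, or at its leaf if there is none. The stopping nodes have disjoint shadows of length at least $|V|/L$, so at most $L+2$ of them meet $V$.

Each of them gives $V$ mass at most $(|V|/\rho_0)^s$. For a node of height at most $|V|$ this is immediate. For a leaf it follows from
$$2^{-m}(\rho/\rho_0)^s\min\Big(1,\frac{|V|}{\varepsilon\rho}\Big)\le2^{-m}\varepsilon^{-s}(|V|/\rho_0)^s .$$
Thus $\mu_\zeta(V)\le(L+2)(|V|/\rho_0)^s$ for all intervals $V$.

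Now let $I$ be an interval. By (P1) and Vitali's theorem, there are finitely many $\zeta_j\in Z$ with disjoint shadows in $I$ of total length at least $|I|/2$. The measure $\mu=\sum_j(4\rho_j/|I|)\mu_{\zeta_j}$ has mass at least $1/2$.

For an interval $V\subset I$, the shadows contained in $V$ contribute at most $|V|/|I|$ to $\mu(V)$. At most two others meet $V$, and each contributes at most $4(L+2)(|V|/|I|)^s$. Hence $\mathcal H^s_\infty(U_n\cap I)\ge c|I|^s$. Since $U_n$ is open, (Q4) applies. ∎

By (Q1), the recurrence hypothesis of Lemma 3.1 holds on a $G_\delta$ set of full measure, and such a set belongs to $\mathcal G^s$. Therefore:

**Corollary 3.3.** *If (P1)–(P3) can be satisfied with exponent $s$ in both labellings, then $\mathrm{Erg}(a,b)$ contains a member of $\mathcal G^s$.*

## 4. Lattice surfaces

Let $Y\in\widetilde{\mathcal M}$ be a lattice surface. Choose a torsion-free finite index subgroup $\Gamma_Y$ of its projective Veech group that preserves the labels. It acts on the $\zeta$-plane, and $\tau\circ\gamma=\chi(\gamma)\circ\tau$ for a homomorphism $\chi:\Gamma_Y\to\Gamma$. The kernel $N$ of $\chi$ preserves the class of every essential cylinder.

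**Lemma 4.1.** *The image of $\chi$ has finite index. The critical exponent $\delta$ of $N$ is at least $\frac12+\frac1{2\sqrt3}$, and the limit set of $N$ is the whole circle.*

*Proof.* Put $S=\Gamma_Y\backslash\mathbb H$. By (Q2), $\tau$ induces a nonconstant holomorphic map $S\to\Gamma\backslash\mathbb H$. By Picard's theorem it extends over the punctures, so it has finite degree. This gives the first assertion.

Let $G=\mathrm{PSL}_2(\mathbb R)$. For nonzero $\varphi\in C_c^\infty(\mathbb H)$ and $g\in G$, define $f_g(\zeta)=\varphi(g^{-1}\tau(\zeta))$ on $N\backslash\mathbb H$. Its norms depend only on the coset $\chi(\Gamma_Y)g$. Unfolding the sum over $\Gamma_Y/N$ gives, for a suitably normalized Haar measure,
$$\int_{\chi(\Gamma_Y)\backslash G}\|f_g\|_2^2\,dg=\operatorname{area}(S)\,\|\varphi\|_2^2,$$
$$\int_{\chi(\Gamma_Y)\backslash G}\|\nabla f_g\|_2^2\,dg=\|\nabla\varphi\|_2^2\int_S\kappa^2=\tfrac23\operatorname{area}(S)\,\|\nabla\varphi\|_2^2 .$$
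So some nonzero $f_g\in L^2$ has Rayleigh quotient at most $2/3$ times that of $\varphi$. The bottom of the spectrum of $\mathbb H$ is $1/4$. Hence that of the complete surface $N\backslash\mathbb H$ is at most $1/6$.

By [Su], the latter equals $1/4$ if $\delta\le1/2$, and $\delta(1-\delta)$ otherwise. This gives the bound on $\delta$. In particular $N$ is a non-elementary normal subgroup of a lattice, so its limit set is the circle. ∎

*Proof of Theorem B.* Fix a labelling $k$ and an exponent $0<s<\frac12+\frac1{2\sqrt3}$. The segment from $p_k$ to $q_2$ in the polygon defines a cylinder $C_0$ with $n(\beta)=\pm1$. We take the trap family $NC_0$ and the set $Z=\Gamma_X\,i$.

Property (P1) follows from the ergodicity of the geodesic flow on $S$.

For (P2) we argue as in [BJ], with $Z'=N\zeta$, on which $\tau$ is constant. If $\zeta=\gamma i$, then $N\zeta=\gamma Ni$. After normalizing $\zeta$ to $i$, this orbit becomes $rNi$ for a rotation $r$ about $i$.

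Fix $s<s'<s''<\delta$. Consider the boundary points in every neighbourhood of which the Poincaré series of exponent $s''$ diverges. They form a nonempty closed $N$-invariant set, which must be the whole circle. Thus, for infinitely many $n$, at least $2^{ns'}$ points of $rNi$ satisfy $|\theta|<1$ and $2^{-n-1}<\rho\le2^{-n}$.

The orbit is uniformly discrete, so a fixed proportion of these points have disjoint shadows. For large $n$ they form a branching, which persists when $r$ is perturbed. Compactness of the rotation group gives a uniform $L$.

For (P3), the condition $\tau(\gamma i)\in B$ leaves finitely many possibilities for $\gamma N$. On $X_{\gamma i}$, the traps are therefore a rotated copy of one of finitely many families $N\gamma^{-1}C_0$. Each family has dense slopes. By compactness of the rotation group, some trap on $X_{\gamma i}$ has slope in $[-1,1]$, with $|c_y|$ bounded above and below in terms of $B$. On $X$ this trap has $|c_y|\asymp\rho^{-1/2}$, which gives (P3).

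By Corollary 3.3, $\mathrm{Erg}(a,b)$ contains a member of $\mathcal G^s$ for every such $s$. ∎

## 5. States

Let $C$ be a simple essential cylinder with core $c$ and lattice $\Lambda$. A *partner* of $C$ is a cylinder $C_v$ as in (C2) with $v\wedge c\neq0$ and $v/2=o$. The pair $\{C,C_v\}$ is a *state*.

A state is an L-shaped decomposition of the surface whose central parallelogram is centred at $o$. Its two cylinders play symmetric roles and have the same class. States persist under small deformations of the surface.

Call $C$ *irrational* if no nonzero vector of $\Lambda$ is parallel to $c$. We record two ways to obtain many partners.

**(I)** Let $C$ be irrational and horizontal, and let $J'$ be an open subinterval of $(0,1-\operatorname{area}C)$. Consider the $x\in\mathbb R$ for which, on $Y_{x+i}$, the cylinder $C$ has a partner with area in $J'$ and $|v_x|<1$. These $x$ have positive lower density on both half-lines.

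Indeed, the condition defines a nonempty open set of lattices with level two structure. Non-periodic horocycles equidistribute in that space [DS].

**(R)** Let $C$ have a partner $C_v$ and not be irrational. Choose a basis $\lambda,\lambda'$ of $\Lambda$ with $\lambda\parallel c$, and write $v=j\lambda+m\lambda'$. The vectors $v+2nm\lambda$, $n\in\mathbb Z$, all give partners of the same area.

**Lemma 5.1.** *If a simple essential cylinder has no partner, then $c=r\lambda$, where $\lambda\in\Lambda$ is primitive, $\lambda/2=o$ and $\frac12\le r<1$.*

*Proof.* By (I), $c=r\lambda$ with $\lambda$ primitive and $r>0$. Since the slit is embedded, $r<1$. Complete $\lambda$ to a basis $\lambda,\lambda'$.

The vectors $\lambda'$ and $\lambda'+\lambda$ have $|v\wedge c|=r\operatorname{covol}\Lambda$. One of them gives a partner unless $\lambda/2=o$. In that case $\lambda+2\lambda'$ gives a partner unless $2r\ge1$. ∎

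Let $J=[\frac1{2\pi},\frac1\pi]$. A state is *fat* if both cylinder areas lie in $J$, and *strictly fat* if they lie in its interior. The endpoints of $J$ are transcendental. By (Q3), **a fat state on a lattice surface is strictly fat**.

The *point* $\zeta(\sigma)$ of a state $\sigma$ is the $\zeta$ for which the two cores are orthogonal and of equal length on $Y_\zeta$. That length is less than $1$. The shadow of $\sigma$ is the shadow of its point. If $\sigma$ has class $\beta$, put
$$\tau(\sigma)=\tau(\zeta(\sigma)),\qquad t(\sigma)=\operatorname{Re}\tau_\beta(\sigma).$$
Let $\operatorname{pos}(\sigma)\in\mathbb T$ be a closed Farey triangle containing $\tau(\sigma)$.

Let $\mathcal K$ be the set of pairs $(Y,\sigma)$ with $Y\in\widetilde{\mathcal M}$, $\sigma$ fat and $\zeta(\sigma)=i$. Up to finitely many labellings, $\mathcal K/\Gamma$ is parametrized by two areas in $J$, two twists and a rotation. So **$\mathcal K/\Gamma$ is compact**.

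In particular, for fat states of class $\beta$, $\operatorname{Im}\tau_\beta(\sigma)$ lies between two positive absolute constants. Hence $\operatorname{pos}(\sigma)$ is within an absolute distance of the fan of $\beta$.

**Lemma 5.2.** *Suppose that $C$ belongs to a state and that its direction is not parabolic. Then there is a strictly fat state of the same class. If the slope of $C$ lies in an open interval $I$, the state can be chosen with shadow in $I$.*

*Proof.* We first show that all but at most two partners of $C$ are irrational. By (C2), $C_v$ is irrational unless $(v\wedge d)/(v\wedge c)\in\mathbb Q$.

Suppose this ratio is rational for three pairwise non-parallel $v\in\Lambda$. Then the projective map $v\mapsto[v\wedge d:v\wedge c]$ is defined over $\mathbb Q$, so $c,d\in x(\Lambda\otimes\mathbb Q)$ for some real $x$. The direction of $c$ then consists of two cylinders, with moduli $|c\wedge d|/|c|^2$ and $\operatorname{covol}\Lambda/|\lambda|^2$, where $\lambda\parallel c$ is primitive. These moduli are commensurable, a contradiction.

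Irrational cylinders have non-parabolic directions. Using (I) and (R), we can therefore choose successively:

1. an irrational partner $C^1$ of $C$;
2. an irrational partner $C^2$ of $C^1$ of area less than $1/2$;
3. an irrational partner $C^3$ of $C^2$ with area in the interior of $J$;
4. a partner $C^4$ of $C^3$ with area in the interior of $J$.

The state $\{C^3,C^4\}$ is strictly fat.

Each step has infinitely many choices, and consecutive cores have cross product less than $1$ in absolute value. So the core $v$ of $C^4$ can be made arbitrarily long, with direction arbitrarily close to that of $C$. At the point $\theta+i\rho$ of the state we have $\rho^{1/2}|v_y|\le1$ and $|v_y||\theta-\theta_v|\le\rho^{1/2}$. The point therefore tends to the slope of $C$. ∎

**Lemma 5.3 (branching).** *There are absolute constants $s_0\in(\frac12,\frac34)$ and $L$ such that the following hold for every fat state $\sigma$ on any $Y\in\widetilde{\mathcal M}$.*

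*(a) For each sign $\epsilon=\pm1$, there are strictly fat states $\sigma_j$ of the same class whose points form an $(s_0,L)$-branching of $\zeta(\sigma)$, with*
$$1\le\epsilon\,\big(t(\sigma_j)-t(\sigma)\big)\le L .$$

*(b) On $Y_{\zeta(\sigma)}$ there is an essential cylinder of this class containing $p$, with area at least $\frac1{2\pi}$, slope in $[-\frac32,\frac32]$ and $L^{-1}\le|c_y|\le L$.*

*Proof.* **Step 1: making states strictly fat.** Every $(Y,\sigma)\in\mathcal K$ has a strictly fat state of the same class. On a lattice surface, take $\sigma$ itself. Otherwise one of the two cylinders is non-parabolic by (Q3), and Lemma 5.2 applies.

Strictly fat states persist under deformation. By compactness, the point of any fat state is within an absolute distance of the point of a strictly fat state of the same class.

**Step 2: following a horocycle.** Let $(Y,\sigma)\in\mathcal K$ have class $\beta$. One of its two orthogonal cylinders, say $C$, has slope $\theta_*\in[-1,1]$. Rotating $C$ to the horizontal amounts to using the coordinate $\eta\in\mathbb H$ given by
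$$\zeta=\theta_*-\frac{1+\theta_*^2}{\eta+\theta_*}.$$

Let $D$ be a large absolute constant. By (I) or (R), followed by Step 1, there are real numbers $x_n$ of sign $\epsilon$ with
$$|x_{n+1}|\ge|x_n|+D,\qquad |x_n|=O(n),$$
and strictly fat states $\sigma_n$ of class $\beta$ whose points $\eta_n$ are within an absolute distance of $x_n+i$. In the original coordinate, with constants independent of $D$,
$$\rho_n\asymp x_n^{-2},\qquad \theta_n=\theta_*-\frac{1+\theta_*^2}{x_n+\theta_*}+O(x_n^{-2}).$$
For $D$ large, the shadows are eventually disjoint and contained in $(-2,2)$. Moreover $\sum\rho_n^{1/2}=\infty$. This is the divergence familiar from parabolic subgroups of Fuchsian groups.

**Step 3: the sign of the twist.** The modulus of $C$ is proportional to $\operatorname{Im}\eta$, so $\operatorname{Im}\tau_\beta(\eta)/\operatorname{Im}\eta$ is bounded away from zero. The Herglotz representation gives
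$$\tau_\beta(\eta)=m\eta+f(\eta),\qquad m>0,\quad \operatorname{Im}f\ge0,\quad f(iy)=o(y)\ \text{ as } y\to\infty.$$
Since $\sigma_n$ is fat, $\operatorname{Im}f(\eta_n)$ is bounded. With $y=|x_n|$, the Schwarz–Pick inequality gives
$$|f(\eta_n)-f(iy)|^2\le\operatorname{Im}f(\eta_n)\,\operatorname{Im}f(iy)\,\frac{|\eta_n-iy|^2}{y\operatorname{Im}\eta_n}=o(y^2).$$
Hence $t(\sigma_n)=mx_n+o(|x_n|)$.

**Step 4: uniformity.** Select finitely many $\sigma_n$ with disjoint shadows in $(-2,2)$ such that
$$\rho_n<\tfrac12,\qquad \epsilon\,(t(\sigma_n)-t(\sigma))>1,\qquad \sum\rho_n^{1/2}>3 .$$
These conditions persist near $(Y,\sigma)$. A finite cover of $\mathcal K/\Gamma$ gives a uniform $L$. Any $s_0\in(\frac12,\frac34)$ with $3L^{1/2-s_0}\ge2$ then gives (a).

Both cylinders of $\sigma_n$ have length less than $1$ at its point, so their slopes on $Y$ tend to $\theta_*$. One of them contains $p$. The same finite cover argument gives (b). ∎

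## 6. Steering

Lemma 5.3 lets us branch within one class. We now show how to change the class while keeping the direction in a prescribed interval.

**Lemma 6.1.** *Let $Y\in\widetilde{\mathcal M}$ and let $I$ be an open interval. All but finitely many classes are classes of essential cylinders with slope in $I$.*

*Proof.* Fix a nondegenerate compact interval $I'\subset I$ and a class $\beta$. We first show, by a classical argument on inner functions, that $\operatorname{Im}\tau_\beta$ is unbounded on $I'\times(0,1]$.

By (Q1) and (Q2), the bounded functions
$$\theta\longmapsto\frac1T\int_0^T\kappa^2(Y_{\theta+ie^{-t}})\,dt$$
converge weak-* to $2/3$. The map $\tau_\beta$ has a finite nontangential limit at almost every $\theta$. Where that limit is not real, Cauchy's estimate gives $\kappa\to0$. So the limit is real almost everywhere.

If $\operatorname{Im}\tau_\beta$ were bounded on $I'\times(0,1]$, its Herglotz measure would vanish in the interior of $I'$. Then $\tau_\beta$ would extend across that interval by reflection, with positive derivative. This would give $\kappa\to1$ there, a contradiction.

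Choose $\zeta=\theta+i\rho\in I'\times(0,1]$ with $\operatorname{Im}\tau_\beta(\zeta)$ very large. The sphere of $Y_\zeta$ contains a round annulus of class $\beta$ and very large modulus. Passing to a subannulus, we may assume that it avoids $z$ and $o$.

Choose a Möbius coordinate $w$ in which its central circle is $|w|=1$ and $z$ lies outside. Inside lie two marked points and possibly $o$. On $1\le|w|\le100$, a constant multiple of the flat metric is as close as we like to
$$|w|^{-l/2}|dw|,\qquad l\in\{2,3\}.$$
In this model, crossing the region twice costs at least $3.6$, whereas any two points of the unit circle are joined by an arc of length at most $\pi$. So a shortest path between the two inner marked points stays in $|w|<100$, and in particular avoids $z$. It cannot pass through a pole, where the angle is $\pi$. It is thus a straight segment, and (C1) gives a cylinder of class $\beta$.

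The core of this cylinder on $Y_\zeta$ has length at most twice the diameter of the sphere. This is $O(\rho^{-1/2})$, uniformly in $\beta$. Let $c$ be its core on $Y$. If the slope of $c$ is not in $I$, its length on $Y_\zeta$ is at least $\varepsilon\rho^{-1/2}|c|$, where $\varepsilon>0$ depends only on $I$ and $I'$. Then $|c|$ is bounded independently of $\beta$, which is possible for only finitely many classes. ∎

**Lemma 6.2.** *Let the endpoints of $I$ be the slopes of essential cylinders $S_\pm$. There is $L_0$ with the following property. Suppose that two essential cylinders have classes different from those of $S_\pm$, and that their cores satisfy $|c\wedge c'|\le1$ and $|c'|>L_0$. Then both or neither have slope in $I$.*

*Proof.* Let $s_\pm$ be the cores of $S_\pm$. Curves of distinct classes intersect, so a closed geodesic with holonomy $c$ crosses $S_\pm$. Hence $|c\wedge s_\pm|\ge\operatorname{area}S_\pm$. If $L_0\ge|s_\pm|/\operatorname{area}S_\pm$ for both signs, then
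$$\frac{|c\wedge c'|}{|c||c'|}<\frac{|c\wedge s_\pm|}{|c||s_\pm|}.$$
So the direction of $c$ is closer to that of $c'$ than to either endpoint of $I$. ∎

For an end $\xi$ of $\mathbb T$, let $B_\xi$ be a Busemann function on $\mathbb T$ that decreases towards $\xi$.

**Proposition 6.3.** *Let $Y\in\widetilde{\mathcal M}$ be a non-lattice surface, or a lattice surface having a fat state. For every open interval $I$ and every end $\xi$, there are strictly fat states $\sigma$ with shadow in $I$ and with $B_\xi(\operatorname{pos}\sigma)$ arbitrarily negative.*

*Proof.* Suppose first that $Y$ is a lattice surface. By Lemma 4.1, the positions of the $\Gamma_Y$-images of a fat state come within a bounded distance of every vertex of $\mathbb T$. Choose an image with $B_\xi$ very negative. Then apply an element of $N$ to move its shadow into $I$. The resulting state is strictly fat.

Now let $Y$ be a non-lattice surface. By (Q3) and Lemma 6.1, we may shrink $I$ so that it contains no parabolic slope and its endpoints are slopes of essential cylinders $S_\pm$. At most one fan ends at $\xi$, so we may assume that the fans of the classes of $S_\pm$ do not.

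Let $\mathcal B=\{B_\xi\le-H\}$, with $H$ large. This is a connected subtree containing arbitrarily large balls. A *class of $\mathcal B$* is a vertex of one of its triangles.

For large $H$, the classes of $S_\pm$ are not classes of $\mathcal B$. Also, no triangle of $\mathcal B$ has two vertices among the finitely many classes of cylinders with core length at most $L_0$. Lemma 6.2 therefore gives:

> $(*)$ Suppose the classes of two essential cylinders are distinct vertices of a triangle of $\mathcal B$, and $|c\wedge c'|\le1$. If one has slope in $I$, so does the other.

**Claim.** *Some cylinder with slope in $I$, whose class is a class of $\mathcal B$, belongs to a state.*

Suppose not. Then the conclusion of Lemma 5.1 holds for every simple essential cylinder with such a slope and class.

**Step 1: a simple cylinder.** By Lemma 6.1 there is an essential cylinder $C$ with slope in $I$ whose class $\beta$ is a vertex of a triangle of $\mathcal B$. Let $\beta'$ be another vertex of that triangle.

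Suppose that $C$ is not simple. If a saddle connection lying on both of its sides has a marked midpoint, then (C3) and $(*)$ give a simple essential cylinder of class $\beta'$ with slope in $I$. Otherwise, (C3) gives a simple essential cylinder of class $\beta$ parallel to $C$. After renaming, we may assume that $C$ is simple.

**Step 2: a torus that parametrizes all classes.** Write $c=r\lambda$ as in Lemma 5.1. To compute cross products, normalize by $\mathrm{SL}_2(\mathbb R)$ so that $\lambda=(1,0)$. The complement of $C$ is a horizontal cylinder $C'$, with the saddle connection through $o$ on both sides.

Let $h,h'$ be the heights of $C,C'$. Let $d$ be an upward saddle connection crossing $C$. Complete $\lambda$ to a basis $\lambda,d'$ of the lattice of $C$, with $d'_y=h'$.

For $k\in\mathbb Z$, the vector $u_k=d'+k\lambda$ is the core of a simple cylinder $V_k$. This cylinder contains $o$, since $u_k/2\ne o$. By (C2), its lattice is
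$$\Lambda_k=\mathbb Zc+\mathbb Z(u_k+d),\qquad\text{of covolume}\quad A=r(h+h').$$

The image of $V_k$ in $Q$ is a disc containing exactly one marked point. Collapsing it identifies the four-pointed sphere, topologically, with $(\mathbb R^2/\Lambda_k)/\pm1$. So classes correspond to primitive vectors of $\Lambda_k$ up to sign, and Farey edges correspond to bases.

The class $\beta$ corresponds to $c$, and its Farey neighbours to the vectors
$$v_{k,j}=u_k+d+jc .$$
Increasing $k$ by one is a Dehn twist in $C'$, and increasing $j$ by one is a Dehn twist of the same handedness in $C$. They project to half twists on the two sides of $\beta$, which act in the same way on classes. Thus the class of $v_{k,j}$ depends only on $k+j$.

Fix $k+j$ so that this class is $\beta'$. As $k$ varies,
$$v_{k,j}\wedge u_k=d\wedge d'-kh+jrh'$$
runs through a progression of step $h+rh'$. Since $r\ge\frac12$, some $k$ satisfies
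$$|v_{k,j}\wedge u_k|\le\tfrac12(h+rh')<A .$$
Also $|c\wedge u_k|=rh'<A$.

Fix this $k$, and write $u=u_k$, $\Lambda=\Lambda_k$, $\alpha=\operatorname{area}V_k$ and $\ell(v)=|v\wedge u|$. By (C2), each primitive $v\in\Lambda$ with $\ell(v)<A$ is the core of an essential cylinder $C_v$ of the corresponding class.

Call an edge $\{v,v'\}$ of a triangle of $\mathcal B$ *visible* if both vectors have $\ell<A$ and both cylinders have slope in $I$ on $Y$. Since $A<1$, $(*)$ shows that the edge $\{\beta,\beta'\}$ is visible.

**Step 3: a congruence.** Let $v$ belong to a visible edge, with $\ell(v)\ne0$. Let $e$ be a saddle connection crossing $V_k$ with midpoint $o$, oriented as in (C2). The lattice of $C_v$ is $\mathbb Zu+\mathbb Z(v+e)$, and in its torus $o=(v+e)/2$. Lemma 5.1 gives
$$v=r'\big(m(v+e)+nu\big),\qquad \tfrac12\le r'<1,\quad m\text{ odd},\quad n\text{ even}.$$
Taking the cross product with $u$ gives $\ell(v)=r'm(\ell(v)+\alpha)$. Hence $m=1$ and $\ell(v)\ge\alpha$. Taking the cross product with $v$ then gives $v\wedge e=-n\,v\wedge u$. So, for either orientation of $e$,
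$$\ell(v)\ge\alpha,\qquad\frac{v\wedge e}{v\wedge u}\in2\mathbb Z. \tag{1}$$

**Step 4: visibility propagates.** We show that every visible edge satisfies
$$\ell(v)+\ell(v')<A. \tag{2}$$
This is clear if one term vanishes. Otherwise,
$$\left|\frac{v\wedge e}{v\wedge u}-\frac{v'\wedge e}{v'\wedge u}\right|=\frac{A\alpha}{\ell(v)\ell(v')}$$
is a nonzero even integer by (1). So $\ell(v)\ell(v')\le A\alpha/2$. Both factors are at least $\alpha$. Hence $\alpha\le A/2$, and
$$\ell(v)+\ell(v')\le\alpha+\frac{\ell(v)\ell(v')}{\alpha}\le\alpha+\frac A2\le A .$$
Equality would force $\alpha=\ell(v)=\ell(v')=A/2$. By (1), $u$ and $e$ would then lie in $\frac12\Lambda$, and so would all periods of $Y$. This is impossible on a non-lattice surface, so (2) holds.

By (2), $\ell(v\pm v')<A$. Together with $(*)$, this shows that a triangle of $\mathcal B$ with one visible edge has three. Since $\mathcal B$ is connected, all edges of its triangles are visible. Thus $\ell$ takes values in $\{0\}\cup[\alpha,A)$ on all classes of $\mathcal B$.

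But $\mathcal B$ contains arbitrarily large balls. So for every $n$ there is a basis $v,v'$ with $\ell(v)\neq0$ such that $v$, $v'$ and $v'+nv$ are classes of $\mathcal B$. Then
$$n\alpha\le\ell(nv)\le\ell(v')+\ell(v'+nv)<2A,$$
which fails for large $n$. This proves the Claim.

By the Claim and Lemma 5.2, there is a strictly fat state with shadow in $I$ whose class $\beta$ is a vertex of some triangle $w\in\mathcal B$. In the coordinate $\tau_\beta$, this triangle has vertices $n,n+1,\infty$ for some integer $n$.

Apply Lemma 5.3(a) repeatedly, choosing one follower each time, until $|t(\sigma)-n|\le L$. The shadow stays in $I$. Since $\operatorname{Im}\tau_\beta(\sigma)\asymp1$, the position of $\sigma$ is now within an absolute distance of $w$. As $H$ was arbitrarily large, the proposition follows. ∎

Compactness turns this qualitative statement into a substitute for the bounded connecting words of [KMM].

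**Corollary 6.4.** *There are absolute constants $R$ and $L_1$ with the following property. For every fat state $\sigma$ and every $w\in\mathbb T$, there is a fat state $\sigma'$, with shadow contained in that of $\sigma$, such that*
$$d(\operatorname{pos}\sigma',w)\le R,\qquad \operatorname{Im}\zeta(\sigma')\ge L_1^{-d(\operatorname{pos}\sigma,\,w)}\operatorname{Im}\zeta(\sigma).$$

*Proof.* Let $\mathcal K_0\subset\mathcal K$ be compact with $\Gamma\mathcal K_0=\mathcal K$. For $(Y,\sigma,\xi)\in\mathcal K_0\times\partial\mathbb T$, Proposition 6.3 gives a strictly fat state $\sigma'$ with shadow in $(-1,1)$ and
$$B_\xi(\operatorname{pos}\sigma')\le B_\xi(\operatorname{pos}\sigma)-3 .$$
Under a small deformation $\sigma'$ persists, and each position changes by at most $1$. For $w\in\mathbb T$ close to $\xi$, the difference of the distances to $w$ equals the difference of the values of $B_\xi$. So, in a neighbourhood of $(Y,\sigma,\xi)$, we obtain a fat follower that is strictly closer to $w$ and whose height is bounded below.

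Finitely many such neighbourhoods cover $\mathcal K_0\times\partial\mathbb T$. Their complement in $\mathcal K_0\times(\mathbb T\cup\partial\mathbb T)$ is a compact subset of $\mathcal K_0\times\mathbb T$, so it involves only finitely many $w$.

By equivariance, there are therefore $R$ and $L_1$ such that any fat state at distance greater than $R$ from $w$ has a fat follower closer to $w$, with height ratio at least $1/L_1$. Iterating proves the corollary. ∎

## 7. Proof of Theorem A

We show that $\mathrm{Erg}(a,b)$ contains a member of $\mathcal G^{s_0}$, with $s_0$ from Lemma 5.3. By (Q4), this gives all assertions of the theorem.

For lattice parameters this was shown in Section 4, since $s_0<3/4$. So let $X$ be a non-lattice surface, and fix a labelling. Let $Z$ be the set of points of fat states on $X$.

Choose $w\in\mathbb T$ far from the fan of $\beta_0$. A fat state lies within an absolute distance of the fan of its class. So the fat states with position within $R$ of $w$ have classes in a finite set not containing $\beta_0$. Let the traps be the essential cylinders of these classes that contain $p$ and have area at least $\frac1{2\pi}$.

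**(P1).** Let $O\subset\mathcal M$ be the open set of surfaces having a strictly fat state whose point $\theta'+i\rho'$ satisfies $|\theta'|<\rho'<2$. By Proposition 6.3, $O$ meets the orbit of $X$. If $X_{\theta+i\rho}\in O$, then $\theta$ lies in a shadow of length at most $8\rho$ of a point of $Z$. So (P1) follows from (Q1).

**(P2).** Given a fat state $\sigma$, let $Z'$ consist of the points of the fat states $\sigma'$ of the same class with $|t(\sigma')-t(\sigma)|\le L$. Then $\tau(Z')$ is bounded. Apply Lemma 5.3(a) to $\sigma'$, with $\epsilon=-1$ if $t(\sigma')\ge t(\sigma)$ and $\epsilon=1$ otherwise. This gives an $(s_0,L)$-branching inside $Z'$.

**(P3).** Let $\sigma$ be a fat state of height $\rho$ with $\tau(\sigma)\in B$. Then $d(\operatorname{pos}\sigma,w)$ is bounded in terms of $B$. Corollary 6.4 gives a fat state $\sigma'$ within $R$ of $w$, with shadow inside that of $\sigma$. Its point $\theta'+i\rho'$ satisfies $\rho'\asymp\rho$, with constants depending only on $B$.

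Lemma 5.3(b), applied to $\sigma'$, gives a trap with $|\theta_c-\theta'|\le\frac32\rho'$ and $|c_y|\asymp(\rho')^{-1/2}$. Its window meets the shadow of $\sigma'$ in an interval of length comparable to $\rho'$. This is (P3).

The argument applies to both labellings, and Corollary 3.3 completes the proof. ∎

## References

[AH] A. Avila, P. Hubert, *Recurrence for the wind-tree model*, Ann. Inst. H. Poincaré Anal. Non Linéaire 37 (2020).

[AMY] A. Avila, C. Matheus, J.-C. Yoccoz, *SL(2,R)-invariant probability measures on the moduli spaces of translation surfaces are regular*, Geom. Funct. Anal. 23 (2013).

[BJ] C. Bishop, P. Jones, *Hausdorff dimension and Kleinian groups*, Acta Math. 179 (1997).

[Ch] Y. Cheung, *Hausdorff dimension of the set of nonergodic directions*, Ann. of Math. 158 (2003).

[DS] S. G. Dani, J. Smillie, *Uniform distribution of horocycle orbits for Fuchsian groups*, Duke Math. J. 51 (1984).

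[DHL] V. Delecroix, P. Hubert, S. Lelièvre, *Diffusion for the periodic wind-tree model*, Ann. Sci. Éc. Norm. Supér. 47 (2014).

[EKZ] A. Eskin, M. Kontsevich, A. Zorich, *Sum of Lyapunov exponents of the Hodge bundle with respect to the Teichmüller geodesic flow*, Publ. Math. IHÉS 120 (2014).

[EMM] A. Eskin, M. Mirzakhani, A. Mohammadi, *Isolation, equidistribution, and orbit closures for the SL(2,R) action on moduli space*, Ann. of Math. 182 (2015).

[Fa] K. Falconer, *Sets with large intersection properties*, J. London Math. Soc. 49 (1994).

[Fo] G. Forni, *Deviation of ergodic averages for area-preserving flows on surfaces of higher genus*, Ann. of Math. 155 (2002).

[FH] K. Frączek, P. Hubert, *Recurrence and non-ergodicity in generalized wind-tree models*, arXiv:1506.05884.

[FU1] K. Frączek, C. Ulcigrai, *Non-ergodic Z-periodic billiards and infinite translation surfaces*, Invent. Math. 197 (2014).

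[FU2] K. Frączek, C. Ulcigrai, *Ergodic directions for billiards in a strip with periodically located obstacles*, arXiv:1208.5212.

[GJ] E. Gutkin, C. Judge, *Affine mappings of translation surfaces: geometry and arithmetic*, Duke Math. J. 103 (2000).

[Ho] W. P. Hooper, *The invariant measures of some infinite interval exchange maps*, Geom. Topol. 19 (2015).

[HW] P. Hubert, B. Weiss, *Ergodicity for infinite periodic translation surfaces*, Compos. Math. 149 (2013).

[KS] R. Kenyon, J. Smillie, *Billiards on rational-angled triangles*, Comment. Math. Helv. 75 (2000).

[KMM] D. H. Kim, L. Marchese, S. Marmi, *Long hitting time for translation flows and L-shaped billiards*, arXiv preprint (2017).

[Ma] H. Masur, *Hausdorff dimension of the set of nonergodic foliations of a quadratic differential*, Duke Math. J. 66 (1992).

[Mc1] C. McMullen, *Billiards and Teichmüller curves on Hilbert modular surfaces*, J. Amer. Math. Soc. 16 (2003).

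[Mc2] C. McMullen, *Dynamics of SL₂(R) over moduli space in genus two*, Ann. of Math. 165 (2007).

[Pa] A. Pardo, *A remark on $\mathbb Z^d$-covers of Veech surfaces*, arXiv:1810.05257.

[Su] D. Sullivan, *Related aspects of positivity in Riemannian geometry*, J. Differential Geom. 25 (1987).
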